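\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Existence of codimension-two symplectic foliations\\ on blow-ups of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

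\begin{document}
\maketitle

\begin{abstract}
We prove that every complex projective manifold has a blow-up carrying a smooth symplectic foliation of real codimension two, that is, a regular Poisson structure of corank two. The proof rests on a criterion, valid in every positive even codimension, that turns a holomorphic fibration with singular fibres into a symplectic foliation without singularities. The criterion also gives symplectic foliations of all ranks on blow-ups of Fermat hypersurfaces, and of rank four on blow-ups of Weierstrass fibrations of any dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem of Poisson topology is to decide which closed manifolds carry a Poisson structure of a given constant rank. It compares the following two notions.
\begin{itemize}
\item A \emph{symplectic foliation} is a smooth foliation with a smooth leafwise $2$-form that is symplectic on each leaf. This is the same as a regular Poisson structure, whose rank is the dimension of the leaves.
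\item An \emph{almost symplectic plane field} is a subbundle of the tangent bundle with a fibrewise non-degenerate $2$-form.
\end{itemize}

On open manifolds there are $h$-principles due to Bertelson \cite{Ber} and Fernandes--Frejlich \cite{FF}. On closed manifolds, Thurston's theorem \cite{Th74} solves the problem in rank two and codimension at least two. Higher ranks are much harder. In codimension one, Mitsumatsu \cite{Mit} found a symplectic foliation of $S^5$. Gironella and Toussaint \cite{GT}, building on \cite{BM}, proved an existence $h$-principle for the weaker conformal symplectic foliations in dimension at least $7$. They also showed that every simply connected contact $5$-manifold acquires a true symplectic foliation after one surgery. In higher codimension, examples come from products, bundles and the fibred sums of Ibort and Mart\'inez Torres \cite{IM}.

Our main result is an existence theorem in codimension two and in arbitrarily large rank.

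\begin{theorem}\label{thm:main}
Let $X$ be a connected complex projective manifold of complex dimension $N\geq2$. There is a projective manifold $M$, obtained from $X$ by finitely many blow-ups along complex submanifolds, that carries a $C^\infty$ symplectic foliation of real codimension two.
\end{theorem}

Thus no birational invariant obstructs regular Poisson structures of corank two on projective manifolds. The case $N=2$ follows easily from Thurston's theorem, so the content lies in $N\geq3$. The foliations are not claimed to be holomorphic.

\begin{remark}
One cannot take $M=X$ in general. Suppose that $X$ is simply connected, $b_2(X)=1$ and $N\geq4$. If $\nu$ is the normal bundle of a codimension-two foliation, Bott's vanishing theorem \cite{Bott} gives $e(\nu)^4=p_1(\nu)^2=0$ in real cohomology. Hence $e(\nu)=0$ and $\chi(X)=0$. For instance, $\CP^N$ has no codimension-two foliation at all when $N\geq4$.
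\end{remark}

We deduce Theorem~\ref{thm:main} from the following criterion. Its hypothesis is an open, pointwise condition and involves no integrability.

\begin{proposition}\label{prop:criterion}
Let $f\colon M\to B$ be a surjective holomorphic map of connected projective manifolds, where $B$ has complex dimension $k\geq2$. Suppose there are a smooth complex line bundle $L\to B$ and a smooth complex linear bundle map $\rho\colon L\to TB$ such that
\begin{equation}\label{eq:transverse}
\im df_x+\rho(L_{f(x)})=T_{f(x)}B\qquad\text{for all }x\in M.
\end{equation}
Then the blow-up of $M$ along suitably many regular fibres carries a symplectic foliation of real codimension $2k-2$. If $\rho$ has no zeros, no blow-up is needed. In that case the foliation is homotopic, through almost symplectic plane fields, to $df^{-1}(\rho(L))$ with the restriction of a K\"ahler form.
\end{proposition}

Let us sketch how this is used. A Lefschetz pencil gives a codimension-two symplectic foliation on a blow-up of $X$, but with singular points. We add a second pencil and obtain a map $f$ to a complex surface. The singular points are now the tangencies between a ruling of that surface and the curve of critical values of $f$. We replace the ruling by a smooth foliation that is positively transverse to this curve, and pull it back. Thurston's theorem reduces the existence of such a foliation to two numerical conditions. One is met by blowing up regular fibres. The other is a divisibility condition, which we meet by blowing up points of $X$ before choosing the pencils.

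For special manifolds the criterion applies in higher codimension as well.

\begin{theorem}\label{thm:examples}
\begin{enumerate}[(i)]
\item Let $X\subset\CP^{N+1}$ be a Fermat hypersurface. For each $n$ with $1\leq n\leq N-1$, some blow-up of $X$ carries a symplectic foliation of rank $2n$.
\item Let $M\to B$ be a Weierstrass elliptic fibration with smooth total space, over a connected projective manifold of complex dimension at least two. Then a blow-up of $M$ along regular fibres carries a symplectic foliation of rank four.
\end{enumerate}
\end{theorem}

The leafwise forms come from the argument of Thurston \cite{Th76} for symplectic fibrations, extended to singular fibrations by Gompf \cite{Gom}. The closest construction known to us is in codimension one: Kasuya, Kodama, Mitsumatsu and Mori \cite{KKMM} describe the Lawson foliation of $S^5$ as a pull-back of the Reeb foliation under a leafwise Lefschetz fibration. Poisson structures that keep the singular points of a fibration are studied in \cite{GSV}. What we add is the use of Thurston's relative $h$-principle along the critical values, and the removal of the resulting obstructions for an arbitrary projective manifold.

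\begin{remark}
These results fall short of an existence $h$-principle for regular Poisson structures on closed manifolds, which we have not been able to prove. Theorem~\ref{thm:main} changes the manifold, does not prescribe the homotopy class of the plane field, and uses projectivity.
\end{remark}

\subsubsection*{Outline of the paper}

Section~\ref{sec:prelim} collects facts on foliations by surfaces, critical loci and blow-ups. In Section~\ref{sec:constructions} we prove Proposition~\ref{prop:criterion} and give a way to check its hypothesis. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}, and Theorem~\ref{thm:main} in Section~\ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations by surfaces}

We use the following form of Thurston's theorem. A detailed account is given in \cite{MV}.

\begin{theorem}[\cite{Th74}]\label{thm:thurston}
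Let $\ell$ be a smooth $2$-plane field on a closed manifold of dimension at least four, integrable on a neighbourhood of a compact set $K$. Then $\ell$ is homotopic, relative to $K$, to the tangent field of a $C^\infty$ foliation.
\end{theorem}

We need a version in which the plane field is constrained along a stratified subset, where it need not be integrable.

\begin{lemma}\label{lem:directed}
Let $B$ be a closed manifold of dimension at least four. Let $D=S_1\sqcup\dots\sqcup S_r$ be a union of embedded submanifolds such that each $D_j=S_1\cup\dots\cup S_j$ is compact. Let $\U$ be an open subset of the bundle of oriented tangent $2$-planes of $B$ such that:
\begin{enumerate}[(i)]
\item $\U$ contains all planes over $B\setminus D$;
\item each plane of $\U$ over a point $b\in S_j$ meets $T_bS_j$ only in $0$.
\end{enumerate}
Then every smooth section $\ell$ of $\U$ is homotopic, through sections of $\U$, to an integrable one.
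\end{lemma}

\begin{proof}
By (i) and Theorem~\ref{thm:thurston}, it is enough to make $\ell$ integrable near $D$. Put $D_0=\emptyset$, and suppose inductively that $\ell$ is integrable on an open set $W\supset D_{j-1}$.

By (ii), we can thicken $S_j$ in the direction of a complement of $TS_j\oplus\ell$. This gives an embedded codimension-two submanifold $T\subset B\setminus D_{j-1}$ that contains $S_j$ and is everywhere complementary to $\ell$. Choose a linear connection on $TB$ preserving the subbundle $\ell$. Its exponential map sends a neighbourhood of the zero section of $\ell|_T$ diffeomorphically onto an open set $V$ with $T\subset V\subset B\setminus D_{j-1}$. The fibres give a foliation $\G$ of $V$ with $T\G=\ell$ along $T$.

A geodesic that starts tangent to $\ell$ stays tangent to $\ell$. Inside $W$ it therefore stays in a leaf. Hence $T\G=\ell$ on a whole neighbourhood of $T\cap W$.

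After shrinking $V$, write $T\G$ as the graph of a bundle map $\phi$ from $\ell$ to a complement. Since $\phi$ vanishes on $T$, a further shrinking ensures that the graph of $t\phi$ lies in $\U$ for all $t\in[0,1]$. The set $S_j\setminus W=D_j\setminus W$ is compact. Choose $\chi\colon V\to[0,1]$ with compact support and equal to $1$ near this set. Let $\ell_t$ be the graph of $t\chi\phi$ on $V$, and $\ell$ elsewhere. This is a homotopy in $\U$. The field $\ell_1$ equals $T\G$ near $S_j\setminus W$, and equals $\ell$ near $D_{j-1}\cup(S_j\cap W)$. So it is integrable near $D_j$.
\end{proof}

\subsection{Critical loci}\label{sec:critical}

Let $f\colon M\to B$ be a surjective holomorphic map of connected projective manifolds. We write $C\subset M$ for its critical set and $D=f(C)$ for its set of critical values. The latter is a proper algebraic subset, so $B\setminus D$ is connected.

\begin{lemma}\label{lem:strata}
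There is a decomposition $D=S_1\sqcup\dots\sqcup S_r$ into complex submanifolds, with every $S_1\cup\dots\cup S_j$ compact, such that each $b\in S_j$ has a preimage $x\in C$ with $T_bS_j\subset\im df_x$.
\end{lemma}

\begin{proof}
Let $D'\subset D$ be a non-empty Zariski closed subset. Cut $C\cap f^{-1}(D')$ into finitely many smooth irreducible locally closed subvarieties. One of them, say $C'$, dominates an irreducible component of $D'$. By generic smoothness, $f|_{C'}$ is a surjective submersion over some non-empty smooth irreducible Zariski open subset $S\subset D'$. This $S$ has the required tangency property. Start with $D'=D$, replace $D'$ by $D'\setminus S$, and repeat. The process ends by Noetherian induction, and we number the pieces in reverse order.
\end{proof}

We say that $f$ has \emph{corank at most one} if $\coker df_x$ is a complex line for all $x\in C$. Let $p\colon\PP(T^*B)\to B$ be the bundle of lines of complex covectors. If $f$ has corank at most one, the annihilators of the hyperplanes $\im df_x$, $x\in C$, form a compact algebraic subset
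\[
\Lambda\subset\PP(T^*B),\qquad p(\Lambda)=D.
\]
Let $\OO(1)$ be the dual of the tautological line bundle. Its fibre at $[\xi]$ is $T_bB/\ker\xi$. At the point of $\Lambda$ given by $x\in C$, this fibre is $\coker df_x$.

We will also use Bertini's irreducibility theorem in the following form.

\begin{theorem}[{see \cite[Theorem 3.3.1]{Laz}}]\label{thm:bertini}
Let $Y$ be an irreducible complex variety and $g\colon Y\to\CP^r$, $r\geq1$, a surjective morphism. The preimage of a general line is irreducible, of dimension $\dim Y-r+1$.
\end{theorem}

\subsection{Blowing up a point}

Let $\pi\colon X'\to X$ be the blow-up of a point in a compact complex manifold of dimension $N$. Let $E\cong\CP^{N-1}$ be the exceptional divisor, and $h$ its hyperplane class. Then $E$ has zero product with every class of positive degree pulled back from $X$, and
\begin{equation}\label{eq:blowup}
E|_E=-h,\qquad c(X')|_E=(1+h)^N(1-h),\qquad \pi_*c(X')=c(X)+(N-1)[\mathrm{pt}].
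\end{equation}
For the last formula, note that $c(X')-\pi^*c(X)$ is supported on $E$. It therefore pushes forward to a multiple of the point class, and the multiple is $\chi(X')-\chi(X)=N-1$.

\section{Constructions of symplectic foliations}\label{sec:constructions}

In this section $f\colon M\to B$ is as in Section~\ref{sec:critical} and has corank at most one. The complex dimensions of $M$ and $B$ are $N$ and $k\geq2$. We put $n=N-k+1$ and fix a K\"ahler form $\omega$ on $M$.

\subsection{Pulling back a foliation}

\begin{definition}
An oriented real $2$-plane $P\subset T_bB$ is \emph{positive} if, for every critical point $x$ over $b$, the projection $P\to\coker df_x$ is an orientation-preserving isomorphism. We denote the set of positive planes by $\U_f$.
\end{definition}

The set $\U_f$ is open, since $C$ is compact and the cokernels form a line bundle over it. It contains all planes over $B\setminus D$. A positive plane meets $\im df_x$ trivially for each critical point $x$ over its base point. Hence $\U_f$ and the decomposition of Lemma~\ref{lem:strata} satisfy the hypotheses of Lemma~\ref{lem:directed}.

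\begin{lemma}\label{lem:pullback}
Let $\ell$ be a field of positive planes and $\sigma$ a positive area form on $\ell$. Then $V=df^{-1}(\ell)$ is a subbundle of $TM$ of real rank $2n$, and $\omega+Kf^*\sigma$ is non-degenerate on $V$ for all large $K$. The bound on $K$ is uniform in compact families of pairs $(\ell,\sigma)$.
\end{lemma}

\begin{proof}
The map $TM\to f^*(TB/\ell)$ is onto, so its kernel $V$ is a subbundle of rank $2n$. We orient $V$ using this exact sequence, the orientation of $\ell$, and the complex orientations of $M$ and $B$. Since $(f^*\sigma)^2=0$, we have on $V$
\begin{equation}\label{eq:power}
(\omega+Kf^*\sigma)^n=\omega^n+nK\,\omega^{n-1}\wedge f^*\sigma.
\end{equation}

At a regular point $x$ there is an exact sequence of oriented spaces $0\to\ker df_x\to V_x\to\ell_{f(x)}\to0$. Here $\ker df_x$ is complex of dimension $n-1$, so $\omega^{n-1}\wedge f^*\sigma$ is positive on $V_x$.

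At a critical point $x$ we have $V_x=\ker df_x$, so $f^*\sigma$ vanishes on $V_x$. Positivity of $\ell$ says that $\im df_x\to T_{f(x)}B/\ell$ preserves orientation. Thus our orientation of $V_x$ is its complex orientation, and $\omega^n$ is positive on it.

It follows that the coefficient of $K$ in \eqref{eq:power} is non-negative everywhere, and that $\omega^n$ is positive wherever this coefficient vanishes. By compactness, \eqref{eq:power} is positive for large $K$. The same argument applies to a compact family.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

Condition \eqref{eq:transverse} implies that $f$ has corank at most one and that $\rho$ has no zeros on $D$. It depends only on $\rho|_D$.

\paragraph*{The case without zeros.}
The complex line field $\ell_0=\rho(L)$ is positive, because a complex linear isomorphism preserves orientation. Lemma~\ref{lem:directed} gives a homotopy $\ell_t$ of positive plane fields with $\ell_1=T\G$ for a foliation $\G$. The map $f$ is transverse to $\G$, so $\F=f^*\G$ is a smooth foliation of codimension $2k-2$.

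Choose a family of positive area forms $\sigma_t$ on $\ell_t$. The form $\sigma_1$ is closed on the leaves of $\G$, since they are surfaces. Hence $\omega+Kf^*\sigma_1$ is closed on the leaves of $\F$. By Lemma~\ref{lem:pullback} it is leafwise symplectic for large $K$.

The same lemma shows that $(df^{-1}(\ell_t),\,\omega+Kf^*\sigma_t)$ is a homotopy of almost symplectic plane fields. At $t=0$ the subbundle is complex, and $\omega+Kf^*\sigma_0$ tames its complex structure for every $K\geq0$. We complete the homotopy by decreasing $K$ to $0$.

\paragraph*{Removing the zeros.}
If $B'$ is the blow-up of $B$ at a regular value, then $M\times_BB'$ is the blow-up of $M$ along the corresponding fibre. Its map to $B'$ has no new critical points and agrees with $f$ over a neighbourhood of $D$. It therefore suffices to extend $\rho(L)|_D$ to a complex line field, after blowing up regular values.

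Regard $\rho$ as a section of $L^*\otimes TB$, and consider the Euler number
\[
\epsilon=\int_Bc_k(L^*\otimes TB)=\sum_{i=0}^k\int_Bc_{k-i}(B)\,(-c_1(L))^i.
\]
Blow up a regular value, pull back $L$, and cut $\rho$ off near the exceptional divisor. By \eqref{eq:blowup}, this increases $\epsilon$ by $k-1\geq1$. So we may assume $\epsilon\geq0$.

Perturb $\rho$ away from $D$ so that it has finitely many zeros. As $B\setminus D$ is connected, they lie in the interior of a closed ball disjoint from $D$. On the boundary of this ball, $\rho$ has degree $\epsilon$. By Hopf's degree theorem we can change $\rho$ inside the ball so that it has exactly $\epsilon$ zeros. We can moreover arrange that near each zero it is the radial field $\sum z_i\partial_{z_i}$, in holomorphic coordinates and a trivialization of $L$.

Now blow up these zeros. The radial line field extends smoothly over each exceptional divisor, as the tangent field to the fibres of the tautological bundle over $\CP^{k-1}$. We obtain a smooth complex line subbundle of the tangent bundle, equal to $\rho(L)$ along $D$. The first case applies to its inclusion. \qed

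\subsection{Finding the bundle map}

The next lemma reduces \eqref{eq:transverse} to a question about line bundles on $\Lambda$.

\begin{lemma}\label{lem:convex}
Assume that $p\colon\Lambda\to D$ has finite fibres, and that all but finitely many of them are single points. Suppose that $\OO(1)|_\Lambda$ is topologically isomorphic to $p^*L$ for some smooth complex line bundle $L\to B$. Then there is a bundle map $\rho\colon L\to TB$ satisfying \eqref{eq:transverse}.
\end{lemma}

\begin{proof}
The isomorphism gives a continuous family of linear maps $\xi_\lambda\colon T_{p(\lambda)}B\to L_{p(\lambda)}$, $\lambda\in\Lambda$, where the kernel of $\xi_\lambda$ is the hyperplane defined by $\lambda$. For a bundle map $\rho$, the composition $\xi_\lambda\circ\rho$ is a complex number. It is enough to achieve
\begin{equation}\label{eq:convex}
\operatorname{Re}(\xi_\lambda\circ\rho)>0\qquad\text{for all }\lambda\in\Lambda.
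\end{equation}

At each of the finitely many points $b$ with several preimages, choose $\rho_b\in\Hom(L_b,T_bB)$ whose image lies in none of the corresponding hyperplanes. Multiply the family $\xi_\lambda$ by a nowhere vanishing continuous function on $\Lambda$, chosen so that $\xi_\lambda\circ\rho_b=1$ at all these preimages. Such a function exists because only finitely many values are prescribed.

Now \eqref{eq:convex} can be solved over each single point of $B$. Since $\Lambda$ is compact, any smooth local extension of a solution is a solution nearby. The condition is convex in $\rho$, so a partition of unity gives a smooth global solution.
\end{proof}

\section{Symplectic foliations on hypersurfaces and elliptic fibrations}\label{sec:examples}

We prove Theorem~\ref{thm:examples}. In both cases each fibre has at most one critical point, so that $\Lambda\to D$ is a homeomorphism. By Lemma~\ref{lem:convex} and Proposition~\ref{prop:criterion}, we only need to check that the cokernels are lines and come from a line bundle on the base.

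\paragraph*{Fermat hypersurfaces.}
Put $k=N-n+1\geq2$ and write the equation of $X$ as
\[
F(z)+w_1^d+\dots+w_n^d=0,\qquad F(z)=z_0^d+\dots+z_k^d.
\]
The linear space $\{z=0\}$ is transverse to $X$. Blowing it up turns $\CP^{N+1}$ into a $\CP^n$-bundle over $\CP^k$, and $X$ into a smooth hypersurface $M$ of this bundle. In homogeneous fibre coordinates $[t:w]$, the equation of $M$ is
\[
t^dF(z)+w_1^d+\dots+w_n^d=0.
\]
For $d=1$ the projection $f\colon M\to\CP^k$ has no critical points. For $d\geq2$ the critical points are those with $w=0$ and $F(z)=0$. There $\im df$ is the tangent space of the smooth hypersurface $D=\{F=0\}$. So the cokernels form the normal bundle of $D$, which is the restriction of $L=\OO_{\CP^k}(d)$. \qed

\paragraph*{Weierstrass fibrations.}
By definition, $M$ is the fibrewise projective closure of the zero set of
\[
G=y^2-x^3-ax-b
\]
in the total space of $A^2\oplus A^3$. Here $A$ is a holomorphic line bundle on $B$, and $a$, $b$ are sections of $A^4$, $A^6$. A Weierstrass cubic has at most one singular point, which lies in its affine part. At such a point $dG$ vanishes in the vertical directions, and it is non-zero because $M$ is smooth. It therefore descends to a non-zero map $TB\to A^6$ with kernel $\im df$. So the cokernels come from $L=A^6$. Here $n=2$, and the foliation has rank four. \qed

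\section{Existence of symplectic foliations in codimension two}\label{sec:existence}

\subsection{Maps to a complex surface}

Let $f\colon M\to B$ be as in Section~\ref{sec:critical}, with $B$ a surface and $\dim M=N$. Put
\[
c(\Omega_f)=c(T^*M)/f^*c(T^*B).
\]
On the $\CP^1$-bundle $\varpi\colon\PP(f^*T^*B)\to M$, the transpose of $df$ defines a holomorphic section of $\varpi^*T^*M\otimes\OO(1)$. Let $Z$ be its zero set, so that $\varpi(Z)=C$. Write
\[
\zeta=c_1(\OO(1)),\qquad \theta=c_N(\varpi^*T^*M\otimes\OO(1))=\sum_{i=0}^N\varpi^*c_{N-i}(T^*M)\,\zeta^i.
\]
The class $\theta$ is supported on $Z$. The Segre formula $\sum_{i\geq0}\varpi_*\zeta^{i+1}=1/f^*c(T^*B)$ gives
\begin{equation}\label{eq:push}
\varpi_*\theta=c_{N-1}(\Omega_f),\qquad \varpi_*(\zeta\theta)=c_N(\Omega_f).
\end{equation}

\begin{lemma}\label{lem:numerical}
Suppose that $f$ has corank at most one, and that $C$ is an irreducible curve on which $f$ is not constant. Suppose also that some $e\in H^2(B;\ZZ)$ satisfies
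\begin{equation}\label{eq:numerical}
\int_Mf^*e\cdot c_{N-1}(\Omega_f)=\int_Mc_N(\Omega_f).
\end{equation}
Then $f$ satisfies the hypothesis of Proposition~\ref{prop:criterion}.
\end{lemma}

\begin{proof}
The map $Z\to C$ is a proper bijective morphism, so $Z$ is an irreducible curve. In particular it has the expected codimension $N$. Hence $\theta$ is Poincar\'e dual to a positive multiple of $[Z]$, see \cite[Section 14.1]{Ful}. By \eqref{eq:push} and \eqref{eq:numerical}, the class $\zeta-\varpi^*f^*e$ has degree zero on $Z$.

The set $\Lambda$ is the image of $Z$ in $\PP(T^*B)$. It maps onto the curve $D$, so it is an irreducible curve and $Z\to\Lambda$ has positive degree. Let $L$ be a smooth line bundle with $c_1(L)=e$. Then $\OO(1)$ and $p^*L$ have the same degree on $\Lambda$. The degree identifies $H^2(\Lambda;\ZZ)$ with $\ZZ$, so the two bundles are topologically isomorphic there.

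The map $\Lambda\to D$ is a non-constant morphism of irreducible curves, so it has finite fibres. For all but finitely many $x\in C$, both $C$ at $x$ and $D$ at $f(x)$ are smooth, and $f|_C$ is an immersion at $x$. At such a point $\im df_x=T_{f(x)}D$. Hence all but finitely many fibres of $\Lambda\to D$ are single points, and Lemma~\ref{lem:convex} applies.
\end{proof}

\subsection{Two pencils}

Let $X$ be a connected projective manifold of dimension $N\geq2$. For $\alpha,\beta\in H^2(X;\ZZ)$, define the integers
\[
\Phi_X(\alpha,\beta)=\int_X\frac{c(X)\,\alpha}{(1+\alpha)(1+\beta)^2},\qquad
\Psi_X(\alpha,\beta)=\int_X\frac{c(X)}{(1+\alpha)^2(1+\beta)^2}.
\]
Let $A_1$, $A_2$ be very ample line bundles with Chern classes $\alpha$, $\beta$. Pencils $(a_s)_{s\in\CP^1}$ in $|A_1|$ and $(b_t)_{t\in\CP^1}$ in $|A_2|$ determine
\[
M=\{(x,s,t)\in X\times\CP^1\times\CP^1 : a_s(x)=b_t(x)=0\}.
\]
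The projection $f\colon M\to\CP^1\times\CP^1$ is onto, because any two ample divisors meet. We write $u_1$, $u_2$ for the positive generators of $H^2$ of the two factors, and for their pull-backs.

\begin{lemma}\label{lem:pencils}
If first $(a_s)$ and then $(b_t)$ are chosen to be general, the following hold.
\begin{enumerate}[(i)]
\item $M$ is obtained from $X$ by two blow-ups along complex submanifolds, and $f$ has corank at most one.
\item We have
\begin{gather*}
\int_Mu_1\,c_{N-1}(\Omega_f)=(-1)^{N-1}\Phi_X(\alpha,\beta),\qquad
\int_Mu_2\,c_{N-1}(\Omega_f)=(-1)^{N-1}\Phi_X(\beta,\alpha),\\
\int_Mc_N(\Omega_f)=(-1)^N\Psi_X(\alpha,\beta).
\end{gather*}
\item If $\Phi_X(\beta,\alpha)\neq0$, then $C$ is an irreducible curve on which $f$ is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Bertini's theorem, the base locus of the first pencil is cut out transversely. So $X_1=\{a_s(x)=0\}\subset X\times\CP^1$ is the blow-up of $X$ along it. The pull-back of $|A_2|$ to $X_1$ has no base points. By Bertini again, $M$ is the blow-up of $X_1$ along a smooth base locus. In particular, the two equations cut out $M$ transversely. It follows that $\coker df$ at $(x,s,t)$ is isomorphic to the cokernel of
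\[
(da_s,db_t)\colon T_xX\to (A_1\oplus A_2)_x .
\]
It has dimension two only if both divisors are singular at $x$.

The divisors of $|A_i|$ that are singular at a given point form a linear subspace of codimension $N+1$. A dimension count shows that only finitely many points of $X$ are singular on some member of a general first pencil. A general second pencil has no member singular at any of these points.

(ii) The normal bundle of $M$ has total Chern class $(1+\alpha+u_1)(1+\beta+u_2)$, and $M$ is dual to $(\alpha+u_1)(\beta+u_2)$. For $\kappa\in\{1,u_1,u_2\}$ we therefore have
\[
\int_M\kappa\,\frac{c(M)}{f^*c(\CP^1\times\CP^1)}
=\int_{X\times\CP^1\times\CP^1}\kappa\,c(X)\,\frac{\alpha+u_1}{1+\alpha+u_1}\cdot\frac{\beta+u_2}{1+\beta+u_2}.
\]
Since $u_1^2=0$,
\[
\frac{\alpha+u_1}{1+\alpha+u_1}=\frac{\alpha}{1+\alpha}+\frac{u_1}{(1+\alpha)^2},
\]
and likewise for the other factor. Taking the coefficient of $u_1u_2$ gives the three formulas. The signs come from passing to cotangent bundles.

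(iii) Let $r_i=\dim|A_i|$, and consider
\[
Y=\{(x,a,b)\in X\times|A_1|\times|A_2| : a(x)=b(x)=0,\ da_x\wedge db_x=0\}.
\]
By very ampleness, pairs of sections vanishing at $x$ map linearly onto the space of $2\times N$ matrices $(da_x,db_x)$. The matrices of rank at most one form an irreducible variety of codimension $N-1$. So the fibres of the proper map $Y\to X$ are irreducible, all of dimension $r_1+r_2-N-1$. Hence $Y$ is irreducible of dimension $r_1+r_2-1$.

The projection $Y\to|A_1|$ is onto. Indeed, given $a$, choose a zero $x$ of $a$ and then a non-zero $b$ with $b(x)=0$ and $da_x\wedge db_x=0$. By Theorem~\ref{thm:bertini}, the preimage $Y_1$ of a general first pencil is irreducible of dimension $r_2$.

We claim that $Y_1\to|A_2|$ is onto. Otherwise a general second pencil has a member $b_{t_0}$ outside the image. Then $C$ is disjoint from the divisor $\{t=t_0\}$, which represents $u_2$. Since $\theta$ is supported on $Z$, we get $u_2\theta=0$. By \eqref{eq:push} and (ii), this contradicts $\Phi_X(\beta,\alpha)\neq0$.

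The set $C$ is the preimage of the second pencil in $Y_1$. By Theorem~\ref{thm:bertini} it is an irreducible curve, and it maps onto the second factor $\CP^1$.
\end{proof}

\subsection{Choosing the line bundles}

By Lemma~\ref{lem:pencils}, equation \eqref{eq:numerical} has a solution exactly when $\Psi_X(\alpha,\beta)$ is an integer combination of $\Phi_X(\alpha,\beta)$ and $\Phi_X(\beta,\alpha)$. We arrange this by blowing up points.

\begin{lemma}\label{lem:arithmetic}
There are a blow-up $X'$ of $X$ at finitely many points and very ample line bundles on $X'$, with Chern classes $\alpha$ and $\beta$, such that
\[
\Phi_{X'}(\alpha,\beta)-\Phi_{X'}(\beta,\alpha)=2\qquad\text{and}\qquad\Psi_{X'}(\alpha,\beta)\in2\ZZ.
\]
\end{lemma}

\begin{proof}
Blow up distinct points, with exceptional divisors $E_1,\dots,E_r$. Let $H$ be the pull-back of an ample class of $X$, and put
\[
\alpha=mH-\sum_ia_iE_i,\qquad\beta=mH-\sum_ib_iE_i,
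\]
with positive integer weights $(a_i,b_i)$. For fixed weights, both classes are very ample for all large $m$, since $-\sum a_iE_i$ and $-\sum b_iE_i$ are relatively very ample over $X$. We will choose the weights first, and then a large even $m$.

The products $HE_i$, and $E_iE_j$ for $i\neq j$, vanish. The power series $\alpha(1+\alpha)^{-1}(1+\beta)^{-2}$ has no constant term. So \eqref{eq:blowup} gives
\[
\Phi_{X'}(\alpha,\beta)=\Phi_X(mH,mH)+\sum_i\delta(a_i,b_i),\qquad
\delta(a,b)=-a\int_{\CP^{N-1}}\frac{(1+h)^N(1-h)}{(1+ah)(1+bh)^2}.
\]
Here $\delta$ is a polynomial with integer coefficients. With $\Delta(a,b)=\delta(a,b)-\delta(b,a)$, we get
\[
\Phi_{X'}(\alpha,\beta)-\Phi_{X'}(\beta,\alpha)=\sum_i\Delta(a_i,b_i),
\]
which does not depend on $m$. Since $\delta(0,b)=0$, we have
\[
\Delta(-1,0)=\int_{\CP^{N-1}}(1+h)^N=N,\qquad
\Delta(1,0)=-\int_{\CP^{N-1}}(1+h)^{N-1}(1-h)=N-2.
\]

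As $\Delta$ is antisymmetric, the finite sums of its values at pairs of positive integers form a subgroup $g\ZZ\subset\ZZ$. We have $g\neq0$, because $\Delta$ is a non-zero polynomial. Every pair of integers is congruent modulo $g$ to a pair of positive integers. So $g$ divides both $N$ and $N-2$, and hence divides $2$. We can therefore choose positive weights with $\sum_i\Delta(a_i,b_i)=2$.

It remains to treat the parity of $\Psi_{X'}(\alpha,\beta)$, which is the same for all even $m$.

Suppose that $N$ is odd. Take $m$ large and form $f\colon M\to\CP^1\times\CP^1$ from $X'$ as in Lemma~\ref{lem:pencils}. Since $c(\CP^1\times\CP^1)\equiv1$ modulo $2$, part (ii) of that lemma gives $\Psi_{X'}(\alpha,\beta)\equiv\chi(M)$ modulo $2$. A closed oriented manifold of real dimension $2$ modulo $4$ has even Euler characteristic, so we are done.

Suppose that $N$ is even and $\Psi_{X'}(\alpha,\beta)$ is odd. Blow up one more point and give it the weights $(2,2)$. This does not change $\sum_i\Delta(a_i,b_i)$. Modulo $2$, the new classes are the pull-backs of the old ones. By the last formula in \eqref{eq:blowup}, $\Psi$ changes by $N-1$ modulo $2$, and so becomes even.
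\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $X'$, $\alpha$ and $\beta$ from Lemma~\ref{lem:arithmetic}. The numbers $\Phi_{X'}(\alpha,\beta)$ and $\Phi_{X'}(\beta,\alpha)$ are not both zero. Exchanging $\alpha$ and $\beta$ if necessary, we may assume that the second is non-zero.

Lemma~\ref{lem:pencils} gives a blow-up $M$ of $X'$ and a map $f\colon M\to\CP^1\times\CP^1$ of corank at most one. Its critical set is an irreducible curve on which $f$ is not constant. Moreover,
\[
\int_M(u_1-u_2)\,c_{N-1}(\Omega_f)=\pm2,\qquad\int_Mc_N(\Omega_f)\in2\ZZ.
\]
So an integer multiple $e$ of $u_1-u_2$ satisfies \eqref{eq:numerical}. By Lemma~\ref{lem:numerical} and Proposition~\ref{prop:criterion} with $k=2$, a blow-up of $M$ along finitely many regular fibres carries a symplectic foliation of codimension two. \qed

\end{document}
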